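\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[The structure function of an MRW beyond the critical exponent]{The structure function of a multifractal random walk at and beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

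\begin{abstract}
The structure function of a multifractal random walk is known to be equivalent to a multiple of its mean below a critical exponent. We find its exact normalization and its limit at this exponent and at every larger one, for log-infinitely divisible cascades and for every growth rate of the observation horizon. There are three regimes. At the critical exponent the limit is a critical multiplicative chaos in the fine resolution setting and a constant in the mixed asymptotic setting. Above it, for a nonlattice cascade, the limit is a positive stable law, mixed by the critical chaos in the fine resolution setting. The proof also gives the critical renormalization and the freezing of the total mass of non-Gaussian log-infinitely divisible cascades, and the limit law of the largest increment.
\end{abstract}

\maketitle

\section{Introduction}

In turbulence and in finance, multifractality is usually detected from the empirical moments of small increments. Suppose that a process $X$ is sampled with step $2^{-n}$ up to time $t2^{n\chi}$, where $t>0$ and $\chi\ge0$. Its structure function is
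\[
S_n(2q)=\sum_{0\le k<\lfloor t2^{n(1+\chi)}\rfloor}\bigl|X((k+1)2^{-n})-X(k2^{-n})\bigr|^{2q}.
\]
The case $\chi=0$ is the fine resolution setting, and $\chi>0$ is the mixed asymptotic setting. To interpret this statistic one wants the following property, with an explicit normalization.

\begin{property}[Convergence of the structure function]\label{pro}
There are deterministic numbers $c_n$ such that $c_nS_n(2q)$ converges in law to a positive finite limit.
\end{property}

We take for $X$ the multifractal random walk (MRW) of Bacry and Muzy \cite{BM}, a Brownian motion run with the clock of a log-infinitely divisible cascade $M$. Two exponents matter: $q^*$, at which the moments of $M$ explode, and $q_\chi$, at which the sum becomes dominated by its largest terms. Duvernet \cite{D} proved Property \ref{pro} for $q<\theta=\min(q_\chi,q^*)$, with $c_n=1/\E S_n(2q)$ and almost sure convergence. For $q_\chi\le q<q^*$ he found the limit of $n^{-1}\log S_n(2q)$. His results do not cover $q\ge q^*$.

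The present paper treats all $q\ge\theta$ and all $\chi\ge0$. We assume that the Laplace exponent $\psi$ of the cascade is finite near $\theta$. With $h=1-\psi'(\theta)$, the size of $S_n(2q)$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & q=\theta & q>\theta\\ \hline
\chi=0 & n^{-1/2}\,\E S_n & n^{-3q/(2\theta)}\,2^{-nqh}\\
\chi>0,\ q_\chi<q^* & \frac12\,\E S_n & n^{-q/(2\theta)}\,2^{-nqh}\\
q^*\le q_\chi & n2^{n\chi}\text{, or }\sqrt n\,2^{n\chi}\text{ on the boundary} & 2^{n\chi q/\theta}
\end{array}
\]
For a nonlattice cascade we identify the limit in each entry, so that Property \ref{pro} holds for the whole range of exponents. For a lattice cascade we show that the same orders of magnitude are exact.

We now compare this with earlier work. The results of \cite{D} extend those of Ossiander and Waymire \cite{OW} and of Bacry, Gloter, Hoffmann and Muzy \cite{BGHM} on Mandelbrot cascades. Lude\~na and Soulier \cite{LS} added central limit theorems, still below the critical exponent. On a tree, the first line of the table belongs to the theory of branching random walks; see A\"id\'ekon \cite{A}, A\"id\'ekon and Shi \cite{AS}, Madaule \cite{Ma}, and \cite{BRV,BKNSW}. For Gaussian multiplicative chaos, the critical renormalization is due to Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV}, and freezing to Madaule, Rhodes and Vargas \cite{MRV}. The closest recent result is by Wong \cite{W}, who obtains stable limits for the power variations of \emph{critical Gaussian} chaos on a fixed domain. That measure lies outside the class studied here. Barral and Jin \cite{BJ} record the conjecture that critical renormalization and freezing extend to log-infinitely divisible cascades, and Theorem \ref{thm:1} proves this for total masses. The second line of the table has the form found by Ben Arous, Bogachev and Molchanov \cite{BBM} for sums of independent exponentials. The third line relies on the tail theorem of \cite{BJ}.

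Neither exact branching nor Gaussian comparison is available for an MRW. Instead we derive a differential equation for the Laplace transform of the structure function, by looking at the cascade from one size-biased interval. Size-biasing goes back to Kahane and Peyri\`ere \cite{KP}, and the equation is in the spirit of the Chen--Stein method. Logarithmic barriers come from Bramson \cite{Br}; we use a form close to that of \cite{Mal}. The overlap of the cones that define $M$ is handled by a decoupling inequality, Lemma \ref{lem:walk}(iii).

Section \ref{sec:res} contains the definitions and the results. Sections \ref{sec:1} to \ref{sec:4} prove Theorems \ref{thm:1} to \ref{thm:4} in order. The random walk estimates are proved in the appendix.

\section{Definitions and results}\label{sec:res}

\subsection{Construction of $M$ and $X$}

Fix $T>0$ and an infinitely divisible law $\pi$ that is not a point mass. Let $\psi(q)=\log\int e^{qx}\pi(dx)$. We always assume that
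\[
\psi(1)=0\qquad\text{and}\qquad\psi(q)<q-1\ \text{ for some }q>1 .
\]
We call $\pi$ lattice if it is carried by a set $x_0+x_1\mathbb Z$.

Let $\mu(ds,dl)=l^{-2}ds\,dl$ on $\mathbb R\times(0,\infty)$. Let $P$ be the independently scattered random measure with $\E e^{qP(C)}=e^{\psi(q)\mu(C)}$. We call the restriction of $P$ to a set the \emph{noise} in that set. To the point $(s,l)$ we attach the closed interval $J$ with center $s$ and length $\min(l,T)$. Put
\begin{gather*}
\mathcal A_l(u)=\{(s,l'):\ l'\ge l,\ u\in J\},\qquad \omega_l(u)=P(\mathcal A_l(u)),\\
M(t)=\lim_{l\to0}\int_0^te^{\omega_l(u)}du .
\end{gather*}
The MRW is $X=B\circ M$, where $B$ is an independent Brownian motion. We write $M(I)$ and $\Delta_IX$ for increments over an interval $I$. Let $Z=M(T)/T$ and
\[
q^*=\sup\{q>1:\psi(q)<q-1\}.
\]

\begin{prop}[\cite{BM}, \cite{BJ}]\label{prop:known}
The limit $M(t)$ exists almost surely and in $L^1$, $Z>0$ almost surely, and $\E Z^q<\infty$ for $0<q<q^*$. Suppose that $q^*<\infty$ and that $\psi$ is finite near $q^*$. Then $x^{q^*}\PP(Z>x)$ stays between two positive constants as $x\to\infty$. If $\pi$ is nonlattice, it converges to a constant $d_*$.
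\end{prop}

\subsection{The structure functions}

Let $\cD_n$ be the set of dyadic intervals of length $2^{-n}$ contained in $[0,t2^{n\chi}]$. For $I\in\cD_n$ we have $\Delta_IX=\xi_IM(I)^{1/2}$, where the $\xi_I$ are independent copies of a standard normal variable $\xi$, independent of $P$. Besides $S_n(2q)=\sum_{I\in\cD_n}|\Delta_IX|^{2q}$ we consider
\[
\Sigma_n(q)=\sum_{I\in\cD_n}M(I)^q .
\]
When $\chi=0$ we also consider
\[
\Theta_n(q)=2^{n(1-q)}\int_0^te^{q\omega_{2^{-n}}(u)}du,\qquad M^{(q)}_{2^{-n}}(t)=t\,\frac{\Theta_n(q)}{\E\Theta_n(q)} .
\]
The last quantity is the total mass of the approximate cascade built from $qP$.

\subsection{Asymptotic regimes}

Let $q_\chi$ be the supremum of the $q$ such that $\psi$ is finite near $q$ and $q\psi'(q)-\psi(q)<1+\chi$. Let $\theta=\min(q_\chi,q^*)$; then $\theta>1$. If $\theta=\infty$, no exponent is critical. All our results are stated under the following assumption.

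\begin{assumption}[$\mathbf C(\chi)$]
$\theta<\infty$ and $\psi(\theta+\epsilon)<\infty$ for some $\epsilon>0$.
\end{assumption}

Put $h=1-\psi'(\theta)$ and $\sigma^2=\theta^2\psi''(\theta)\log2$. By strict convexity of $\psi$, exactly one of three regimes occurs. In each we define a scale $a_n$.
\begin{itemize}
\item[I.] $\chi=0$. Then $\theta=q_0<q^*$. Put $a_n=n^{-3/(2\theta)}2^{-nh}$.
\item[II.] $\chi>0$ and $\theta=q_\chi<q^*$. Put $a_n=n^{-1/(2\theta)}2^{-nh}$.
\item[III.] $\theta=q^*\le q_\chi$. Then $\psi(\theta)=\theta-1$ and $\chi\ge\chi^*:=\theta(\psi'(\theta)-1)>0$. Put $a_n=2^{n\chi/\theta}$.
\end{itemize}
In regimes I and II we have $\theta\psi'(\theta)-\psi(\theta)=1+\chi$. For example, if $\psi(q)=\gamma^2q(q-1)/2$, then $q_\chi=\sqrt{2(1+\chi)}/\gamma$, $q^*=2/\gamma^2$ and $\chi^*=2/\gamma^2-1$.

\subsection{Statement of the main results}

For $0<\alpha<1$, let $\mathcal S_\alpha$ be a random variable independent of everything else, with $\E e^{-\lambda\mathcal S_\alpha}=e^{-\lambda^\alpha}$. In the statements, $c$ is a positive constant that does not depend on $t$.

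\begin{theorem}[Fine resolution setting]\label{thm:1}
Consider regime I.

\textbf{(i)} There is a random variable $M'(t)$, almost surely positive and finite, such that in probability
\[
\sqrt n\,M^{(\theta)}_{2^{-n}}(t)\to M'(t),\qquad \sqrt n\,\frac{S_n(2\theta)}{\E S_n(2\theta)}\to\frac{M'(t)}t .
\]

\textbf{(ii)} If $q>\theta$ and $\pi$ is nonlattice, then in law
\[
\bigl(a_n^{-q}S_n(2q),\,M'(t)\bigr)\to\bigl(c\,M'(t)^{q/\theta}\mathcal S_{\theta/q},\,M'(t)\bigr).
\]
Both statements hold for $\Sigma_n(q)$ and $\Theta_n(q)$ in place of $S_n(2q)$, with other values of $c$.
\end{theorem}

\begin{theorem}[Mixed asymptotic setting, $q_\chi<q^*$]\label{thm:2}
Consider regime II.

\textbf{(i)} $S_n(2\theta)/\E S_n(2\theta)\to1/2$ in probability.

\textbf{(ii)} If $q>\theta$ and $\pi$ is nonlattice, then $a_n^{-q}S_n(2q)\to c\,t^{q/\theta}\mathcal S_{\theta/q}$ in law.

Both statements hold for $\Sigma_n(q)$, with another value of $c$.
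\end{theorem}

\begin{theorem}[Mixed asymptotic setting, $q^*\le q_\chi$]\label{thm:3}
Consider regime III with $\pi$ nonlattice. Let $C_*=tT^{\theta-1}d_*\E|\xi|^{2\theta}$. Let $\varepsilon_\chi=1$ if $\chi>\chi^*$ and $\varepsilon_\chi=1/2$ if $\chi=\chi^*$.

\textbf{(i)} In probability,
\[
\frac{S_n(2\theta)}{n2^{n\chi}}\to C_*(\chi-\chi^*)\log2\ \text{ if }\chi>\chi^*,\qquad
\frac{S_n(2\theta)}{\sqrt n\,2^{n\chi}}\to\frac{C_*\sigma}{\sqrt{2\pi}}\ \text{ if }\chi=\chi^* .
\]

\textbf{(ii)} If $q>\theta$, then $a_n^{-q}S_n(2q)\to\bigl(\varepsilon_\chi C_*\Gamma(1-\theta/q)\bigr)^{q/\theta}\mathcal S_{\theta/q}$ in law.

Both statements hold for $\Sigma_n(q)$, with $\E|\xi|^{2\theta}$ replaced by $1$.
\end{theorem}

\begin{theorem}[Lattice case]\label{thm:4}
If $\pi$ is lattice, the normalized structure functions in Theorems \ref{thm:1}(ii), \ref{thm:2}(ii) and \ref{thm:3} are tight in $(0,\infty)$.
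\end{theorem}

In particular, for every $q>\theta$ the difference $\log S_n(2q)-q\log a_n$ is bounded in probability. No moment of order $q$ is needed.

\begin{corollary}[The largest increment]
Let $\pi$ be nonlattice. Let $D=M'(t)$ in regime I and $D=t$ otherwise. Then $a_n^{-1}\max_{I\in\cD_n}|\Delta_IX|^2$ converges in law to $(cD/\mathbf e)^{1/\theta}$, where $\mathbf e$ is an independent standard exponential variable.
\end{corollary}

\begin{proof}
Let $x=(|\Delta_IX|^2/a_n)_{I\in\cD_n}$. For $q>\theta$, the theorems give $\|x\|_q^\theta\to c_qD\mathcal S_\alpha^\alpha$ in law, with $\alpha=\theta/q$. For $q>2\theta$,
\[
\|x\|_\infty\le\|x\|_q\le\|x\|_\infty\bigl(\|x\|_{2\theta}/\|x\|_\infty\bigr)^{2\theta/q}.
\]
Taking $q=4\theta$ shows that $\|x\|_\infty$ is tight in $(0,\infty)$. Hence $\|x\|_q/\|x\|_\infty\to1$ in probability as $q\to\infty$, uniformly for large $n$. Every limit point of $\|x\|_\infty^\theta$ is therefore the limit in law of $c_qD\mathcal S_\alpha^\alpha$ as $q\to\infty$. Finally $\E\mathcal S_\alpha^{-\alpha k}=k!/\Gamma(1+\alpha k)$, so $\mathcal S_\alpha^\alpha\to1/\mathbf e$ in law. This forces $c_q$ to converge in $(0,\infty)$.
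\end{proof}

\begin{remark}
The means show that the convergence in Theorems \ref{thm:1}(i) and \ref{thm:2}(i) cannot hold in $L^1$. We do not compute $c$ in closed form. When $\theta<\infty$, Assumption $\mathbf C(\chi)$ fails only if $\theta$ is the right endpoint of the domain of $\psi$. That case is not treated here.
\end{remark}

We write $x\lesssim y$ when $x\le Cy$ for a deterministic constant $C$ that does not depend on the levels or intervals involved. Changing the unit of time by a power of $2$, we assume from now on that $T\ge1$.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

\subsection{Outline of the proof}

Let $F$ be the normalized structure function, and let $W$ be a simpler critical sum. We compute $\E[Fe^{-\lambda F-sW}]$ by selecting one term of $F$. The intervals at intermediate distances from the selected one are negligible. The close ones produce a deterministic factor. The distant ones see the same change of measure as when a term of $W$ is selected. Hence this expectation is asymptotically proportional to $\E[We^{-\lambda F-sW}]$, which determines the limit. Section \ref{sec:setup} is written for all $\chi$, since it is used again later.

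\subsection{Cones and change of measure}\label{sec:setup}

For $I\subset\mathbb R$, let $\cU(I)$ be the set of points whose interval $J$ meets $I$. For an interval $I$ with $|I|\le T$, let $\cV(I)$ be the set of points with $J\supset I$, and let $\cR(I)=\cU(I)\setminus\cV(I)$. Direct integration gives, for $\delta\le T$,
\begin{equation}\label{eq:area}
\mu(\cV(I))=\log\frac T{|I|},\qquad \mu\{|J|\ge\delta,\ \inf J\in I\}=\frac{|I|}\delta,
\end{equation}
and likewise with $\sup J$. As in \cite{BJ}, we write $M(I)=|I|e^{P(\cV(I))}Z_I$. Here $Z_I$ depends on the noise in $\cR(I)$ and has the law of $Z$.

We shall use \emph{exact scaling} in the following form. Record each point $(s,l)$ of $\cR(I)$ through $J\cap I$ and $\min(l,|I|)$, and rescale $I$ to $[0,1]$. By \eqref{eq:area}, the image of $\mu$ depends neither on $I$ nor on $T$.

Put
\[
V(I)=\theta\psi'(\theta)\log(T/|I|)-\theta P(\cV(I)),\qquad p=q/\theta\ge1,\qquad\alpha=1/p .
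\]
We attach to $I$ a positive \emph{mark} $\Upsilon_I$ of one of four types:
\[
1,\qquad Z_I^\theta,\qquad(\xi_I^2Z_I)^\theta,\qquad
\Bigl(\frac1{|I|}\int_Ie^{qP(\mathcal A_{|I|}(u)\setminus\cV(I))}du\Bigr)^{\theta/q}.
\]
With the last three types, $\Sigma_n(q)$, $S_n(2q)$ and $\Theta_n(q)$ respectively equal
\begin{equation}\label{eq:repr}
\bigl(T^{\psi'(\theta)}2^{-nh}\bigr)^q\sum_{I\in\cD_n}\bigl(e^{-V(I)}\Upsilon_I\bigr)^p .
\end{equation}
For $\Theta_n$ there may be one further incomplete interval. It is negligible, because $\E e^{-V(I)}\lesssim2^{-n}$.

In regimes I and II we have $\E\Upsilon_I^{1+\epsilon}<\infty$ for some $\epsilon>0$. For the second and third types this is Proposition \ref{prop:known}. For the fourth, note that $\mathcal A_{|I|}(u)\setminus\cV(I)$ is the union of two families of sets, each monotone in $u$, lying in disjoint sets of measure $1$. Doob's inequality then bounds $\E\sup_ue^{\theta(1+\epsilon)P(\mathcal A_{|I|}(u)\setminus\cV(I))}$.

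Let $\hP_I$ be the probability with density proportional to $e^{-V(I)}$. Under $\hP_I$ the noise is still independently scattered. Its Laplace exponent is $\psi(\theta+\cdot)-\psi(\theta)$ on $\cV(I)$ and is unchanged elsewhere. Given a depth $N$, we define $\hP$ by choosing $I$ uniformly in $\cD_N$ and then applying $\hP_I$.

Let $I_0\supset\dots\supset I_N=I$ be the dyadic ancestors of $I$, with $|I_j|=2^{-j}$, and put $V_j=V(I_j)$. Under $\hP_I$, the sequence $V_j-V_0$ is a centered random walk with variance $\sigma^2$, independent of $V_0$. The steps and $V_0$ have exponential moments near the origin, and their laws do not depend on $I$. The mark $\Upsilon=\Upsilon_I$ keeps its law and is independent of the walk. In regimes I and II, for any nonnegative variables $G_I$,
\begin{equation}\label{eq:many}
\E\sum_{I\in\cD_N}e^{-V(I)}G_I=\kappa_N\hE[G_I],\qquad\kappa_N=\frac{\#\cD_N}{(T2^N)^{1+\chi}}\to\kappa=\frac t{T^{1+\chi}} .
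\end{equation}

For $0\le j<N$, let $O_j$ be the half of $I_j$ that does not contain $I$. Let $O_{-1}$ be the union of the intervals $[k,k+1]\ne I_0$ at distance at most $T+t$ from $I_0$. Put $V_{-1}=0$ and $\cV(I_{-1})=\emptyset$. The overlap of the cones is measured by
\[
\cC_j=\bigl(\cU(O_j)\cap\cV(I)\bigr)\setminus\cV(I_j).
\]

\begin{lemma}\label{lem:side}
Let $-1\le j<N$. Suppose that to each $I\in\cD_N$ is attached a variable $G$, determined by the $\xi$'s and the noise in $\cU(O_j)\setminus\cV(I_j)$, with $\PP(G>e^x)\lesssim e^{-x/2}$. There is $c>0$ such that the following holds for $x\ge1$. The intervals $I$ with $\mu(\cC_j)>cx$ form a proportion $\lesssim e^{-cx/2}$ of $\cD_N$. For all other intervals, $\hP_I(G>e^x)\lesssim e^{-cx}$.
\end{lemma}

\begin{proof}
For $j\ge0$ we have $\cC_j=\cV(I')\setminus\cV(I_j)$, where $I'$ is the convex hull of $I$ and the midpoint of $I_j$. So $\mu(\cC_j)>y$ forces $I$ to lie within $e^{-y}|I_j|$ of this midpoint. For $j=-1$, it forces $I$ to lie within $Te^{-y/2}$ of an integer. This proves the first claim.

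On the $\sigma$-field that determines $G$, the density of $\hP_I$ is $e^{\theta P(\cC_j)-\psi(\theta)\mu(\cC_j)}$. Its $L^{1+\epsilon}$ norm is at most $e^{C\mu(\cC_j)}$. H\"older's inequality gives the second claim if $c$ is small.
\end{proof}

\subsection{Barriers}

For the rest of this section $\chi=0$. Put
\[
F_n=\sum_{I\in\cD_n}y_I^p,\qquad y_I=e^{u_n-V(I)}\Upsilon_I,\qquad
u_n=\begin{cases}\frac12\log(n+1)&\text{if }p=1,\\[2pt] \frac32\log(n+1)&\text{if }p>1.\end{cases}
\]
We write $F_n(H)$ for the sum restricted to the intervals $I\subset H$. We write $W_n$ for $F_n$ when $p=1$ and $\Upsilon=1$.

At depth $N$ we use a barrier $(f_j)_{0\le j\le N}$ of one of two kinds.
\begin{itemize}
\item The \emph{flat} barrier, used when $p=1$, is $f_j=0$. We then put $g_j=j$.
\item The \emph{curved} barrier, used when $p>1$, is $f_j=0$ for $j\le N/2$ and $f_j=\frac32\log\frac{N+1}{N+1-j}$ for $j>N/2$. We then put $g_j=\min(j,N-j)$.
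\end{itemize}
Let $U_j=V_j-f_j$ and $\cG_a=\{\min_{0\le j\le N}U_j\ge-a\}$. Let $\cB_a=\cG_a$ in the flat case, and $\cB_a=\cG_a\cap\{U_N\le a\}$ in the curved case. With $w(j)=\log^2(2+j)$, both barriers satisfy
\begin{equation}\label{eq:lip}
|f_j-f_i|\le3w(|j-i|).
\end{equation}

Let $(Y_j)$ be a walk started at $0$ with the same steps as $(V_j)$. We use the following classical facts \cite{Ko,Ig,AJ}. For $a\ge0$,
\begin{equation}\label{eq:koz}
\sqrt m\,\PP\bigl(\min_{j\le m}Y_j\ge-a\bigr)\to R(a)\in(0,\infty),
\end{equation}
and the left side is $\lesssim1+a$. Conditionally on this event, $Y_m/(\sigma\sqrt m)$ converges to the Rayleigh law $xe^{-x^2/2}dx$. We write $\check R$ for the function $R$ of the walk $-Y$.

\begin{lemma}\label{lem:walk}
Let $a\ge0$.

\textbf{(i)} For $m\le N$, $\hP(\min_{j\le m}U_j\ge-a,\ U_m\le a)\lesssim(1+a)^5(1+m)^{-3/2}$. Also $\hP(\cB_a)\lesssim(1+a)^5e^{-u_N}$.

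\textbf{(ii)} $\hP\bigl(\cB_a,\ U_j\le3w(g_j)\text{ for some $j$ with }g_j\ge r\bigr)\le C_ae^{-u_N}r^{-1/3}$.

\textbf{(iii)} Let $\cC\subset\cV(I)$, and let $E$ be an event determined by the $\xi$'s and the noise outside $\cV(I)\setminus\cC$. Then
\[
\hP_I(E\cap\cB_a)\lesssim(1+a+\mu(\cC))^5e^{-u_N}\hP_I(E)^{1/2}.
\]

\textbf{(iv)} Let $\pi$ be nonlattice. Let $m\to\infty$, $k/m\to1/2$ and $z=o(\sqrt m)$. Let $\phi$ be almost everywhere continuous, with $0\le\phi(b)\lesssim e^{-\epsilon b}$ for $b\ge0$. Then
\[
m^{3/2}\,\E\Bigl[\phi(Y_m-z);\ \min_{j\le k}Y_j\ge-a,\ \min_{k<j\le m}Y_j\ge z\Bigr]\to c_0R(a)\int_0^\infty\phi(b)\check R(b)\,db,
\]
where $c_0=\sigma^{-1}\sqrt{\pi/2}$. The left side is $\lesssim1+a$, uniformly in $z$.
\end{lemma}

Statement (iv) is a version of a lemma of A\"id\'ekon \cite{A}. The lemma is proved in the appendix.

Say that $I\in\cD_n$ is \emph{$\beta$-good} if its ancestors satisfy $\cG_\beta$ at depth $n$. Let $F_n^\beta$ be the sum $F_n$ restricted to $\beta$-good intervals.

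\begin{lemma}\label{lem:apriori}
Uniformly in $n$ and $\beta\ge0$, we have $\PP(F_n\ne F_n^\beta)\lesssim e^{-\beta/2}$ and $\PP(F_n^{1/p}>e^\beta)\lesssim e^{-\beta/2}$.
\end{lemma}

\begin{proof}
Decompose according to the first level $m$ at which an ancestor passes below the barrier. There are $\lesssim2^m$ ancestors of level $m$, so
\[
\PP(F_n\ne F_n^\beta)\lesssim\sum_{m\le n}\hE\bigl[e^{V_m};\ \min_{0\le j<m}U_j\ge-\beta,\ U_m<-\beta\bigr].
\]
On this event $e^{V_m}\le e^{f_m-\beta}$, and $U_{m-1}\le|U_m-U_{m-1}|$ if $m\ge1$. Condition on this increment and apply Lemma \ref{lem:walk}(i). The sum is
\[
\lesssim(1+\beta)^5e^{-\beta}\sum_{m\le n}e^{f_m}(1+m)^{-3/2}\lesssim e^{-\beta/2}.
\]

If $p=1$, then \eqref{eq:many} gives $\E F_n^\beta\lesssim(1+\beta)^5$. If $p>1$, take $\epsilon\le p-1$ small. By \eqref{eq:many} and Lemma \ref{lem:walk}(i),
\[
\E\bigl[(F_n^\beta)^{(1+\epsilon)/p}\bigr]\le\E\sum_{I\ \beta\text{-good}}y_I^{1+\epsilon}\lesssim e^{u_n}\hE[e^{-\epsilon U_n};\cG_\beta]\lesssim(1+\beta)^5e^{\epsilon\beta}.
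\]
In both cases Markov's inequality gives the second bound.
\end{proof}

\subsection{The main identity}

We consider pairs $F=F_n$, $W=W_{n'}$ such that either $n'=n$ or $F_n=W_n$. Limits are taken as $\min(n,n')\to\infty$. Fix $\lambda,s,\beta>0$ and put $Q=e^{-\lambda F-sW}$.

\begin{prop}\label{prop:main}
If $p>1$, assume that $\pi$ is nonlattice.

\textbf{(a)} $\liminf\E[FQ]>0$.

\textbf{(b)} If $p=1$, then $\E[F^\beta Q]-\E[\Upsilon]\,\E[W^\beta Q]\to0$.

\textbf{(c)} If $p>1$, there are functions $\Psi_r\ge0$, $r\ge1$, not depending on $t,\lambda,s,\beta$, with the following property. For $\Phi_r=\lambda^{\alpha-1}\Psi_r(\lambda e^{p\beta})$,
\[
\limsup\bigl|\E[F^\beta Q]-\Phi_r\,\E[W^\beta Q]\bigr|\le(1+\Phi_r)\varepsilon_r,
\]
where $\varepsilon_r\to0$ as $r\to\infty$ for fixed $\lambda,s,\beta$.
\end{prop}

\begin{proof}
We compute $\E[F^\beta Q]$, using the depth $N=n$. The computation of $\E[W^\beta Q]$ is the same, with $N=n'$, $p=1$, $\Upsilon=1$, the flat barrier, and the same $Q$.

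We use two auxiliary levels $r<K$. Below, $o(1)$ refers to the iterated limit $n,n'\to\infty$, then $K\to\infty$, then $r\to\infty$. An event $E$ is \emph{negligible} if $e^{u_N}\hP(E\cap\cB_a)=o(1)$ for each $a$.

\smallskip
\emph{Step 1: size-biasing.} With $y=y_I$, equation \eqref{eq:many} gives
\begin{equation}\label{eq:palm}
\E[F^\beta Q]=\kappa_Ne^{u_N}\hE[\Upsilon y^{p-1}Q;\ \cG_\beta].
\end{equation}
If $p=1$, the integrand is at most $\Upsilon$. If $p>1$, it is at most
\begin{equation}\label{eq:dom}
\Upsilon y^{p-1}e^{-\lambda y^p}\lesssim\Upsilon y^\epsilon=\Upsilon^{1+\epsilon}e^{-\epsilon U_N}.
\end{equation}
These bounds remain valid after each modification made below. The mark is independent of the walk. So by Lemma \ref{lem:walk}(i), the contribution of the complement of $\cB_a\cap\{\Upsilon\le a\}$ tends to $0$ as $a\to\infty$, uniformly in $N$. On $\cG_\beta\cap\{\Upsilon\le a\}$ the integrand is bounded. We may therefore ignore negligible events in \eqref{eq:palm}.

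\smallskip
\emph{Step 2: intermediate distances.} Let $\tilde F$ be either $F$ or $W$. Denote its depth, exponent and normalization by $\tilde n$, $\tilde p$ and $\tilde u$. Let $k=\min(N,\tilde n)$, and in this step put $O_k=I_k$ and $g_{-1}=0$. Then $\tilde F=\sum_{j=-1}^k\tilde F(O_j)$. Define $G_{-1}=\tilde F(O_{-1})^{1/\tilde p}$ and, for $0\le j\le k$, define $G_j$ by
\[
\tilde F(O_j)^{1/\tilde p}=e^{\tilde u_{\tilde n}-\tilde u_{\tilde n-j}-V_j}G_j .
\]
By exact scaling, for $j\ge0$ the variable $G_j^{\tilde p}$ is bounded under $\PP$ by a copy of $\tilde F_{\tilde n-j}$ with $T=t=1$. Lemma \ref{lem:apriori} thus gives $\PP(G_j>e^x)\lesssim e^{-x/2}$ for all $j$. We claim that for some $c>0$,
\begin{equation}\label{eq:G}
\hP(G_j>e^x,\ \cB_a)\le C_ae^{-u_N}e^{-cx}.
\end{equation}
For $j<k$, apply Lemma \ref{lem:side}. Use Lemma \ref{lem:walk}(i) for the exceptional intervals, and Lemma \ref{lem:walk}(iii) with $\cC=\cC_j$ for the others. If $j=k=N$, then $G_k$ keeps its law and is independent of the walk. If $j=k<N$, then $n\ne n'$, all marks equal $1$, and $G_k\le1$. This proves \eqref{eq:G}.

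Let $\Omega_r$ be the event that $G_j\le re^{w(g_j)}$ for all $j$ and both choices of $\tilde F$, and that $U_j\ge3w(g_j)$ whenever $g_j\ge r$. By \eqref{eq:G} and Lemma \ref{lem:walk}(ii), its complement is negligible.

The difference $\tilde u_{\tilde n}-\tilde u_{\tilde n-j}$ is at most $\frac32\log(1+j)$. In the curved case it is also at most $f_j+\frac32\log2$. So on $\Omega_r$, for $j\ge0$,
\[
\tilde F(O_j)^{1/\tilde p}\lesssim r(1+g_j)^{3/2}e^{w(g_j)-U_j}.
\]
On $\Omega_r\cap\cG_\beta$ it follows that $F+W\le C_{r,\beta}$, and that the terms with $g_j\ge r$ have a sum $o(1)$. In the curved case we also have $W(O_j)\le C_{r,\beta}/n$ for $j\ge n-r$, because $V_j\ge f_j-\beta$. Hence on $\Omega_r\cap\cG_\beta$,
\begin{equation}\label{eq:loc}
W(I_r)=o(1),\qquad F(I_r)=\begin{cases}o(1)&\text{in the flat case},\\ F(I_{n-r})+o(1)&\text{in the curved case}.\end{cases}
\end{equation}

We can now prove (a). For $a$ and $\beta$ large, the event $\cG_\beta\cap\cB_a\cap\{1/a\le\Upsilon\le a\}$ has probability $\gtrsim e^{-u_N}$. This follows from \eqref{eq:koz} in the flat case, and from Lemma \ref{lem:walk}(iv) with $z=u_N-V_0$ in the curved case. The same is true of its intersection with $\Omega_r$ for a large fixed $r$. On this intersection the integrand in \eqref{eq:palm} is bounded below. Since $F\ge F^\beta$, (a) follows.

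\smallskip
\emph{Step 3: large distances.} Call a dyadic interval $H$ of level $K$ \emph{admissible} if $H\subset[0,t]$ and $H$ is at distance at least $2^{-K/2}$ from the endpoints of its ancestor of level $r$. The event that $I_K$ is not admissible depends only on $I$, and it is negligible.

Suppose that $H=I_K$ is admissible. Let $\mathcal E$ be the set of points of $\cR(H)$ with $J\not\subset I_r$. Such a $J$ has an endpoint in $H$ and length at least $2^{-K/2}$. So $\mu(\mathcal E)\le2^{1-K/2}$ by \eqref{eq:area}.

Define $Q_H$ like $Q$, but keep in $F$ and $W$ only the intervals outside $I_r$, and compute their terms with $P(\cdot\setminus\mathcal E)$ in place of $P$. Then $Q_H$ depends only on the noise outside $\cR(H)$ and on the $\xi$'s outside $I_r$. For all four types of marks, removing $\mathcal E$ multiplies each retained $y_{I'}$ by a factor in $[e^{-\theta\eta},e^{\theta\eta}]$, where
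\[
\eta=\sup_{u\notin I_r}\bigl|P(\mathcal E\cap\{J\ni u\})\bigr| .
\]
On each side of $I_r$, the sets in this supremum are monotone in $u$. Split them into their parts inside and outside $\cV(I)$. Under $\hP_I$, the variable $\eta$ is then bounded by the sum of four suprema of fixed L\'evy processes over a time interval of length $\mu(\mathcal E)$. Thus $\hP_I(\eta>1/r)\to0$ as $K\to\infty$, uniformly in $I$. By Lemma \ref{lem:walk}(iii) with $\cC=\mathcal E\cap\cV(I)$, the event $\{\eta>1/r\}$ is negligible.

The function $x\mapsto\exp(-e^x)$ is Lipschitz. Together with \eqref{eq:loc}, this allows us to replace $Q$ in \eqref{eq:palm}, at a cost $o(1)$, by $Q_H$ in the flat case and by $e^{-\lambda F(I_{n-r})}Q_H$ in the curved case.

In the curved case we also strengthen $\cG_\beta$ by requiring $V_j\ge f_{n-r}-\beta$ for $n/2<j\le n-r$. By \eqref{eq:lip}, this holds automatically on $\Omega_r$.

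\smallskip
\emph{Step 4: passage to the limit.} Put
\[
\mathcal T=\frac1{T2^K}\sum_{H\text{ admissible}}\hE_H\Bigl[R(\beta+V_K)\,Q_H;\ \min_{0\le j\le K}V_j\ge-\beta\Bigr].
\]
Condition on $I_K=H$, on the noise outside $\cR(H)$ and on the $\xi$'s outside $I_r$. This fixes $Q_H$ and $V_0,\dots,V_K$. These variables have the same law under $\hP_I$ as under $\hP_H$, since $\cV(I)\setminus\cV(H)\subset\cR(H)$. The later steps of the walk, the mark $\Upsilon$ and the noise in $\cR(I_{N-r})$ are independent of the conditioning. Also $\kappa_N\hP(I_K=H)=1/(T2^K)$. In the flat case, \eqref{eq:koz} and dominated convergence give
\[
\E[F^\beta Q]=\E[\Upsilon]\,\mathcal T+o(1),\qquad\E[W^\beta Q]=\mathcal T+o(1).
\]
This proves (b).

In the curved case, let $\phi_{\beta,\lambda}(b)$ be the conditional expectation of
\[
\Upsilon y^{p-1}e^{-\lambda F(I_{n-r})}\,\mathbf 1\{U_j\ge-\beta\text{ for }n-r<j\le n\}
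\]
given $U_{n-r}=b-\beta$, the position of $I$ in $I_{n-r}$ being uniform. We have $u_n-f_{n-i}=\frac32\log(1+i)$ for $i\le r<n/2$. So by exact scaling this function does not depend on $n$ or $t$. It is continuous outside a countable set, and it is at most $Ce^{-\epsilon b}$ by \eqref{eq:dom}.

Apply Lemma \ref{lem:walk}(iv) to the walk between the levels $K$ and $n-r$, with $a=\beta+V_K$ and $z=f_{n-r}-\beta-V_K$. We obtain
\[
\E[F^\beta Q]=\Phi_r\mathcal T+o(1),\qquad\Phi_r=c_0\int_0^\infty\phi_{\beta,\lambda}(b)\check R(b)\,db .
\]
For fixed $b$, passing from $0$ to $\beta$ multiplies every $y_{I'}$ with $I'\subset I_{n-r}$ by $e^\beta$ and leaves the indicator unchanged. Hence $\phi_{\beta,\lambda}=e^{(p-1)\beta}\phi_{0,\lambda e^{p\beta}}$. This gives (c), with $\Psi_r(x)=c_0x^{1-\alpha}\int_0^\infty\phi_{0,x}\check R$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

We have $FQ\le1/\lambda$ and $WQ\le1/s$. By Lemma \ref{lem:apriori}, removing the superscript $\beta$ changes each expectation in Proposition \ref{prop:main} by $O(e^{-\beta/2})$. The same lemma shows that the pairs $(F,W)$ are tight. Let $(F_\infty,W_\infty)$ be a limit point in law, and put $Q_\infty=e^{-\lambda F_\infty-sW_\infty}$.

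Suppose that $p=1$. Then $\E[(F_\infty-\E[\Upsilon]W_\infty)Q_\infty]=0$ for all $\lambda,s>0$. By uniqueness of Laplace transforms, $F_\infty=\E[\Upsilon]W_\infty$ almost surely. Taking $F=W_n$ shows that $(W_n)$ is Cauchy in probability. Call its limit $D$. Taking $n'=n$ then shows that $F_n\to\E[\Upsilon]D$ in probability for each type of mark. Since $\E F_n\sim\kappa\sqrt n\,\E\Upsilon$, we obtain the limits in (i) with $M'(t)=TD$.

By (a), $\PP(D>0)>0$. For each $l>0$, the function $\omega_l$ is almost surely bounded on $[0,t]$. So deleting the noise above height $l$ changes $M^{(\theta)}_{2^{-n}}(t)$ by a factor that is bounded above and below, uniformly in large $n$. Passing to an almost surely convergent subsequence shows that $\{D>0\}$ is a tail event. By Kolmogorov's law, $D>0$ almost surely.

Suppose now that $p>1$. We may write $W_\infty=D$. Both $\E[F_\infty Q_\infty]$ and $\E[DQ_\infty]$ are positive, and (c) gives
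\begin{equation}\label{eq:ratio}
\lambda^{1-\alpha}\,\frac{\E[F_\infty Q_\infty]}{\E[DQ_\infty]}=\lim_{\beta\to\infty}\limsup_{r\to\infty}\Psi_r(\lambda e^{p\beta}).
\end{equation}
The right side is a constant $c_*\in(0,\infty)$ that does not depend on $\lambda$, $s$, $t$ or the limit point. As $s$ is arbitrary, the function $L(\lambda)=\E[e^{-\lambda F_\infty}\mid D]$ satisfies
\[
-L'(\lambda)=c_*\lambda^{\alpha-1}D\,L(\lambda),\qquad L(0+)=1 .
\]
Therefore $L(\lambda)=\exp(-pc_*D\lambda^\alpha)$. With \eqref{eq:repr}, this is (ii). \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Define $F_n$ as before, but with $u_n=0$ if $p=1$ and $u_n=\frac12\log n$ if $p>1$. Let $L_n(\lambda)=\E e^{-\lambda F_n}$. With $N=n$, equation \eqref{eq:many} gives
\begin{equation}\label{eq:palm2}
-L_n'(\lambda)=\kappa_ne^{u_n}\hE\bigl[\Upsilon y^{p-1}e^{-\lambda F_n}\bigr].
\end{equation}
We shall show that $-L_n'=\Phi L_n+o(1)$ pointwise, for a function $\Phi$ integrable near $0$, and that $|L_n'(\lambda)|\lesssim\lambda^{\alpha-1}$. Integrating the derivative of $L_n\exp\int_0^\lambda\Phi$ then gives
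\begin{equation}\label{eq:ode}
L_n(\lambda)\to\exp\Bigl(-\int_0^\lambda\Phi\Bigr).
\end{equation}

\subsection{First step: localization}

Write $F_n=F_n(I_0\cup O_{-1})+F^{\rm far}$. Under $\hP_I$, the variable $F^{\rm far}$ keeps its law. It is independent of the noise in $\cU(I_0)$ and of the $\xi$'s in $I_0$. Moreover $\E[F_n(I_0\cup O_{-1})^{1/p}]\lesssim e^{u_n}2^{-n\chi}$. So $\hE_Ie^{-\lambda F^{\rm far}}=L_n(\lambda)+o(1)$, uniformly in $I$.

Put
\[
\Xi_r=e^{p(V_n-u_n)}F_n(I_{n-r}),\qquad\Xi=e^{p(V_n-u_n)}F_n(I_0\cup O_{-1}),
\]
so that $\Upsilon^p\le\Xi_r\le\Xi$. By exact scaling, the law of $(\Upsilon,\Xi_r)$ under $\hP$ does not depend on $n$, apart from a vanishing proportion of intervals at the end of the horizon.

For $-1\le j<n$, let
\[
G_j=2^{\chi(n-j)}\sum_{I'\in\cD_n,\ I'\subset O_j}e^{V_j-V(I')}\Upsilon_{I'},\qquad
E_j=\bigl\{e^{V_n-V_j}G_j>2^{\chi(n-j)/2}\bigr\}.
\]
We have $\E G_j\lesssim1$. Lemma \ref{lem:side} and Chernoff's bound for $V_n-V_j$ give $\hP(E_j)\lesssim e^{-c(n-j)}$. Outside $E^{(r)}=\bigcup_{j<n-r}E_j$ we have $\Xi-\Xi_r\lesssim2^{-\chi r/2}$. In particular, $\Xi$ is tight under $\hP$.

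Given $I$, the pair $(E_j,V_n-V_j)$ is independent of $V_j$. The concentration bound \eqref{eq:conc} of the appendix therefore yields, uniformly in $v$,
\begin{equation}\label{eq:bad}
\sqrt n\,\hP\bigl(E^{(r)},\ V_n\in[v,v+1]\bigr)\lesssim\sum_{j<n-r}\sqrt{\frac n{2+j}}\,e^{-c(n-j)}\lesssim e^{-cr/2}.
\end{equation}

\subsection{Second step: the limit}

Suppose that $p=1$. Both $\Xi$ and $1/\Xi$ are tight, and $V_n/\sqrt n$ is asymptotically a centered normal variable. So $\exp(-\lambda e^{-V_n}\Xi)-\mathbf 1\{V_n>0\}\to0$ in probability. By \eqref{eq:palm2},
\[
-L_n'(\lambda)=\tfrac12\kappa\,\E[\Upsilon]\,L_n(\lambda)+o(1),\qquad|L_n'|\lesssim1 .
\]
Thus $F_n\to\frac12\kappa\E\Upsilon$ in probability, while $\E F_n\to\kappa\E\Upsilon$. This proves (i).

Suppose that $p>1$. The integrand in \eqref{eq:palm2} is at most $\Upsilon y^{p-1}e^{-\lambda y^p}$, where $\log y=u_n-V_n+\log\Upsilon$ and $\Upsilon$ is independent of $V_n$. By \eqref{eq:conc}, we get $|L_n'(\lambda)|\lesssim\lambda^{\alpha-1}$. For the same reason, the contribution of $\{|\log\Upsilon|+|u_n-V_n|>a\}$ tends to $0$ as $a\to\infty$, uniformly in $n$. By \eqref{eq:bad}, we may then replace $\Xi$ by $\Xi_r$, with an error that tends to $0$ as $r\to\infty$, uniformly in $n$.

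Now $F^{\rm far}$ factors out. Apply Stone's local limit theorem \eqref{eq:stone} to $V_{n-r}$, which is independent of $(\Upsilon,\Xi_r,V_n-V_{n-r})$. The remaining factor converges to
\begin{equation}\label{eq:const}
\frac\kappa{\sigma\sqrt{2\pi}}\int_{\mathbb R}\hE\bigl[\Upsilon^pe^{(p-1)x}e^{-\lambda e^{px}\Xi_r}\bigr]dx
=\frac{\kappa\,\Gamma(1-\alpha)}{\sigma\sqrt{2\pi}}\,\alpha\lambda^{\alpha-1}\,\hE\bigl[\Upsilon^p\Xi_r^{\alpha-1}\bigr].
\end{equation}
The last expectation is at most $\E\Upsilon$ and decreases with $r$. Its limit is positive, because the $\Xi_r$ are tight uniformly in $r$. So \eqref{eq:ode} holds with $\int_0^\lambda\Phi$ a positive multiple of $t\lambda^\alpha$. This proves (ii). \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

Let $\ell=n\chi\log2$, so that $a_n^\theta=e^\ell$. Put
\[
\Lambda(I)=\theta\log\bigl(|I|e^{P(\cV(I))}\bigr),\qquad\cH(x)=e^x\,\PP(Z^\theta>e^x).
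\]
The function $\cH$ is bounded, is at most $e^x$, and tends to $d_*$ at $+\infty$. Since $\psi(\theta)=\theta-1$, we have $\E e^{\Lambda(I)}=T^{\theta-1}|I|$. Under $\hP$, the walk
\[
\Lambda_j=\Lambda(I_j)=\theta\psi'(\theta)\log T+j\chi^*\log2-V_j
\]
has a positive drift. For an event $E$ determined by the noise in $\cV(I)$,
\begin{equation}\label{eq:tail}
\PP\bigl(M(I)^\theta>xe^\ell,\ E\bigr)=\frac{T^{\theta-1}|I|}{xe^\ell}\,\hE_I\bigl[\cH(\ell+\log x-\Lambda(I));E\bigr].
\end{equation}
The central limit theorem for $\Lambda_n$ gives
\begin{equation}\label{eq:int}
\sum_{I\in\cD_n}\PP\bigl(M(I)^\theta>xe^\ell\bigr)\to\frac{\varepsilon_\chi tT^{\theta-1}d_*}x ,
\end{equation}
and the left side is $\lesssim1/x$ uniformly in $n$ and $x$.

\subsection{First step: large increments are isolated}

Fix $\epsilon>0$ and call an interval $I$ \emph{large} if $M(I)>\epsilon a_n$. Let $N_i$ be the number of large dyadic intervals of level $n$ in $[i,i+1]$. We claim that
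\begin{equation}\label{eq:iso}
\E(N_0-1)_+=o(e^{-\ell}),\qquad\PP(N_0\ge1,\ N_i\ge1)=o(e^{-\ell})\quad\text{for fixed }i\ne0 .
\end{equation}

For $I\subset[0,1]$ of level $n$, let $\tau$ be the first $j\le n$ with $\Lambda_j>\ell-n^{1/4}$, or $n$ if there is none. The intervals $I_\tau$ form a partition $\mathcal P$ of $[0,1]$. Integrating \eqref{eq:tail} and summing over the levels,
\[
e^\ell\,\E\sum_{I'\in\mathcal P}\Bigl(\frac{M(I')}{a_n}-\epsilon\Bigr)_+=T^{\theta-1}\int_\epsilon^\infty\hE\,\cH(\ell+\theta\log v-\Lambda_\tau)\,\frac{dv}{v^\theta}.
\]
The largest of the first $n$ steps is $O(\log n)$ in probability, so $\ell-\Lambda_\tau\to\infty$ in probability. The limit is thus $T^{\theta-1}d_*\int_\epsilon^\infty v^{-\theta}dv$. The trivial partition $\{[0,1]\}$ gives the same limit. Let $N'$ be the number of large intervals in $\mathcal P$. Then
\[
\Bigl(\frac{M(1)}{a_n}-\epsilon\Bigr)_+-\sum_{I'\in\mathcal P}\Bigl(\frac{M(I')}{a_n}-\epsilon\Bigr)_+\ge\epsilon(N'-1)_+ ,
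\]
and hence $\E(N'-1)_+=o(e^{-\ell})$.

Next, $N_0\le N'+N''$, where $N''$ counts the large intervals of level $n$ with $\tau<n$. By \eqref{eq:tail},
\[
e^\ell\,\E N''\lesssim e^{-n^{1/4}}+\hP\bigl(\max_{j\le n}\Lambda_j>\ell-n^{1/4},\ \Lambda_n\le\ell+n^{1/4}\bigr).
\]
This tends to $0$, because $\max_{j\le n}\Lambda_j-\Lambda_n$ is tight and $\hP(|\Lambda_n-\ell|\le2n^{1/4})\to0$. The first part of \eqref{eq:iso} follows.

For the second part, let $A_i=[i+\delta,i+1-\delta]$. By \eqref{eq:tail}, the probability that a large interval of level $n$ in $[i,i+1]$ is not contained in $A_i$ is $\lesssim(\delta+2^{-n})e^{-\ell}$. Let $M^\delta$ be the measure built from the noise below height $\delta$, so that $M=e^{\omega_\delta}M^\delta$. The three objects $\omega_\delta$, $M^\delta(A_0)$ and $M^\delta(A_i)$ are independent. The last two have moments of all positive orders less than $\theta$, since $M(A_i)\ge M^\delta(A_i)\inf_{A_i}e^{\omega_\delta}$. For $\theta'>\theta$ close to $\theta$, Doob's inequality, used as in Section \ref{sec:setup}, gives
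\[
\E\min\bigl(M(A_0),M(A_i)\bigr)^{\theta'}\le\E\Bigl[\sup_{A_0\cup A_i}e^{\theta'\omega_\delta}\Bigr]\bigl(\E M^\delta(A_0)^{\theta'/2}\bigr)^2<\infty .
\]
So $A_0$ and $A_i$ are both large with probability $o(e^{-\ell})$. Letting $\delta\to0$ proves \eqref{eq:iso}.

\subsection{Second step: the case $q>\theta$}

Let $z_I=|\xi_I|^{2q}(M(I)/a_n)^q$. Let $F$ be the sum of the $z_I$ over the large $I\in\cD_n$, and put $L_n(\lambda)=\E e^{-\lambda F}$.

By \eqref{eq:iso}, the expected number of large $I\in\cD_n$ such that $I_0\cup O_{-1}$ contains another large interval of level $n$ tends to $0$. The part of $F$ outside $I_0\cup O_{-1}$ is independent of $(M(I),\xi_I)$, and it equals $F$ with probability tending to $1$. Since $ze^{-\lambda z}$ is bounded,
\[
-L_n'(\lambda)=L_n(\lambda)\sum_{I\in\cD_n}\E\bigl[z_Ie^{-\lambda z_I};\ I\text{ large}\bigr]+o(1).
\]
The uniform bound in \eqref{eq:int} gives $|L_n'(\lambda)|\lesssim\lambda^{\alpha-1}$. As in \eqref{eq:ode}, we deduce from \eqref{eq:int} that
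\[
L_n(\lambda)\to\exp\Bigl(-\varepsilon_\chi tT^{\theta-1}d_*\int_{\epsilon^\theta}^\infty\E\bigl[1-e^{-\lambda|\xi|^{2q}x^p}\bigr]\frac{dx}{x^2}\Bigr).
\]
As $\epsilon\to0$, the exponent tends to $-\varepsilon_\chi C_*\Gamma(1-\alpha)\lambda^\alpha$. The omitted terms have total expectation $\lesssim\epsilon^{q-\theta}$, again by the uniform bound. This proves (ii). For $\Sigma_n$, replace $\xi$ by $1$.

\subsection{Third step: the case $q=\theta$}

Let $\Sigma_n'$ be the sum of the $M(I)^\theta$ over the $I\in\cD_n$ with $M(I)\le a_n$. By the uniform bound in \eqref{eq:int}, $\Sigma_n(\theta)-\Sigma_n'=O_\PP(e^\ell)$.

Let $b_i$ be the part of $\Sigma_n'$ that comes from $[i,i+1]$, and let $M_i=M([i,i+1])$. Since $\theta>1$, we have $b_i\le\min(M_i^\theta,\,a_n^{\theta-1}M_i)$. The tail bound for $M_i$ gives
\[
\E[b_i^2;M_i\le a_n]\lesssim e^\ell,\qquad\E[b_i;M_i>a_n]\lesssim1 .
\]
There are $O(e^\ell)$ blocks, and their dependence has finite range. So $\Sigma_n'-\E\Sigma_n'=O_\PP(e^\ell)$.

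Put $\mathfrak m(x)=\E[Z^\theta;Z^\theta\le e^x]=\int_{-\infty}^x\cH-\cH(x)$. This function is nondecreasing, and $\mathfrak m(x)\sim d_*x$ at $+\infty$. Therefore
\[
\E\Sigma_n'=T^{\theta-1}2^{-n}\#\cD_n\;\hE\,\mathfrak m(\ell-\Lambda_n)\sim tT^{\theta-1}d_*e^\ell\,\hE(\ell-\Lambda_n)_+ .
\]
The last expectation is equivalent to $n(\chi-\chi^*)\log2$ if $\chi>\chi^*$, and to $\sigma\sqrt{n/(2\pi)}$ if $\chi=\chi^*$. This proves (i) for $\Sigma_n$.

Given $M$, the difference $S_n(2\theta)-\E|\xi|^{2\theta}\,\Sigma_n(\theta)$ is centered, with variance $\lesssim\Sigma_n(2\theta)=O_\PP(e^{2\ell})$. This proves (i) for $S_n$. \qed

\section{Proof of Theorem \ref{thm:4}}\label{sec:4}

Let $\varpi$ be the maximal span of the steps of the walk. Then $V_n\in v_n+\varpi\mathbb Z$ for deterministic numbers $v_n$. In regimes I and II, tightness in $[0,\infty)$ follows from Lemma \ref{lem:apriori} and from the bound $|L_n'(\lambda)|\lesssim\lambda^{\alpha-1}$. Neither used the nonlattice assumption. It remains to show that limit points have no atom at $0$. We may restrict to a subsequence along which $v_n-u_n$ converges modulo $\varpi$. Gnedenko's local limit theorem replaces Stone's: Lebesgue measure becomes $\varpi$ times the counting measure on the relevant coset.

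\emph{Regime I.} The nonlattice assumption entered only through Lemma \ref{lem:walk}(iv). Its proof now gives the same statement with a sum over the limiting coset of $Y_m-z$, provided that this coset avoids $0$ and the discontinuities of $\phi$ and $\check R$. In Step 4, for all $\beta$ outside a countable set, this condition holds for every $r$. Fix such a value $\beta_0$ and take $\beta\in\beta_0+\varpi\mathbb N$, so that the cosets do not depend on $\beta$. Proposition \ref{prop:main} and equation \eqref{eq:ratio} then hold along these $\beta$.

The left side of \eqref{eq:ratio} is thus a positive continuous function $c_*(\lambda)$, independent of $s$, with $c_*(\lambda e^{p\varpi})=c_*(\lambda)$. As in Section \ref{sec:end},
\[
\E[e^{-\lambda F_\infty}\mid D]=\exp\Bigl(-D\int_0^\lambda x^{\alpha-1}c_*(x)\,dx\Bigr).
\]
This tends to $0$ as $\lambda\to\infty$, so $F_\infty>0$ almost surely.

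\emph{Regime II.} The integral on the left of \eqref{eq:const} becomes a sum over a fixed coset. Letting $r\to\infty$ gives $\Phi(\lambda)=\lambda^{\alpha-1}c_*(\lambda)$, with $c_*$ positive, continuous and invariant under $\lambda\mapsto\lambda e^{p\varpi}$. We conclude from \eqref{eq:ode}.

\emph{Regime III.} Now $\cH$ is bounded, and bounded below near $+\infty$. Hence $\mathfrak m(x)$ is of order $x$, and the third step of Section \ref{sec:3} settles the case $q=\theta$.

For $q>\theta$, the uniform bound in \eqref{eq:int} gives tightness in $[0,\infty)$. By \eqref{eq:tail}, $\E N_0\ge c\epsilon^{-\theta}e^{-\ell}$ for large $n$, with $c$ independent of $\epsilon$. Since $N_0\le M(1)/(\epsilon a_n)$, we also have $\E[N_0;N_0>k]\lesssim k^{1-\theta}\epsilon^{-\theta}e^{-\ell}$. Fixing $k$ large gives $\PP(N_0\ge1)\gtrsim\epsilon^{-\theta}e^{-\ell}$. The horizon contains $\gtrsim e^\ell$ independent unit blocks. So for large $n$, the probability that no interval of $\cD_n$ is large is at most $\exp(-c'\epsilon^{-\theta})$. This gives tightness in $(0,\infty)$ for $\Sigma_n$. It gives it for $S_n$ too, because the $\xi_I$ are independent of $M$. \qed

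\appendix

\section{Proof of Lemma \ref{lem:walk}}

We use the classical concentration bound
\begin{equation}\label{eq:conc}
\sup_v\PP(Y_m\in[v,v+1])\lesssim(1+m)^{-1/2}.
\end{equation}
In the nonlattice case we also use Stone's theorem \cite{St}. With $\varphi$ the standard normal density and $\Delta$ a bounded interval, it states that, uniformly in $v$,
\begin{equation}\label{eq:stone}
\sigma\sqrt m\,\PP(Y_m\in v+\Delta)=|\Delta|\,\varphi\bigl(v/(\sigma\sqrt m)\bigr)+o(1).
\end{equation}

Several times we \emph{cut a path into thirds}. We keep a barrier condition on the first third and another on the time-reversed last third. Conditionally on these two parts, we apply \eqref{eq:conc} to the middle third. With \eqref{eq:koz}, this gives
\[
\PP\bigl(\min_{j\le m}Y_j\ge0,\ Y_m\le b\bigr)\lesssim(1+b)^2(1+m)^{-3/2},
\]
and the same bound for $-Y$. Decomposing a path at a time $j$ at which it attains its minimum, we deduce
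\begin{align*}
\PP\bigl(Y_j\ge-a-3w(j)\text{ for all }j\le m\bigr)&\lesssim\sum_{j\le m}\frac{(1+a+w(j))^2}{(1+j)^{3/2}(1+m-j)^{1/2}}\\
&\lesssim(1+a)^2(1+m)^{-1/2},
\end{align*}
and again the same bound for $-Y$. Now use \eqref{eq:lip} and cut into thirds once more. For $i\le k\le N$, on the event $\{U_i\le a\}$,
\begin{equation}\label{eq:bridge}
\hP\bigl(\min_{i\le j\le k}U_j\ge-a,\ U_k\le a\bigm|U_i\bigr)\lesssim(1+a)^5(1+k-i)^{-3/2}.
\end{equation}

\emph{Proof of (i).} Apply \eqref{eq:bridge} with $i=0$ and with $a+|V_0|$ in place of $a$, and integrate over $V_0$. For $\cB_a$ in the flat case, use \eqref{eq:koz}.

\emph{Proof of (ii).} Apply the Markov property at time $j$. Use (i) before time $j$, and \eqref{eq:koz} or \eqref{eq:bridge} after it, with $a+3w(g_j)$ in place of $a$. The probability is at most
\[
C_a\sum_{j:\,g_j\ge r}w(g_j)^{10}(1+j)^{-3/2}(1+N-j)^{-\nu},
\]
where $\nu=1/2$ in the flat case and $\nu=3/2$ in the curved case. This sum is $\lesssim(1+N)^{-\nu}r^{-1/3}$.

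\emph{Proof of (iii).} Write $V_j=V_j'+V_j''$, where $V_j''$ is the centered contribution of the noise in $\cC\cap\cV(I_j)$. Under $\hP_I$, the process $V'$ is independent of $(E,V'')$, and $V''$ is a martingale. The cumulants of $V_N''$ are proportional to $\mu(\cC)$. By Doob's inequality, $V^*=\max_j|V_j''|$ satisfies $\|V^*\|_{10}\le x$, where $x=C(1+\mu(\cC))$.

In particular $\hP_I(V^*\le2x)\ge1/2$. By independence and (i), for every $b\ge0$,
\[
\hP_I(V'\text{ satisfies }\cB_b)\le2\,\hP_I(\cB_{b+2x})\lesssim(1+b+x)^5e^{-u_N}.
\]
If $V$ satisfies $\cB_a$, then $V'$ satisfies $\cB_{a+V^*}$. Conditioning on $(E,V'')$ gives
\[
\hP_I(E\cap\cB_a)\lesssim e^{-u_N}\,\hE_I\bigl[(1+a+x+V^*)^5;E\bigr].
\]
The Cauchy--Schwarz inequality concludes.

\emph{Proof of (iv).} Cutting into thirds shows that the two barrier conditions, together with $Y_m-z\in[b,b+1]$, have probability $\lesssim(1+a)(1+b)m^{-3/2}$. This proves the uniform bound, and it reduces the limit to the case of compactly supported $\phi$.

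Let $\check Y_i=Y_{m-i}-Y_m$. The second barrier condition reads $\check Y_i\ge-(Y_m-z)$ for $i<m-k$. Since $\check R$ is monotone, upper and lower Riemann sums reduce the claim to the following one. For fixed $b\ge0$ and a bounded interval $\Delta$,
\[
m^{3/2}\,\PP\bigl(\min_{j\le k}Y_j\ge-a,\ \min_{i<m-k}\check Y_i\ge-b,\ Y_m-z\in\Delta\bigr)\to c_0R(a)\check R(b)|\Delta| .
\]

Fix $\delta>0$ and let $m_1=\lfloor(1-\delta)m/2\rfloor$. First impose the barriers only for $j\le m_1$ and $i\le m_1$. Condition on these two parts of the path, and apply \eqref{eq:stone} to the middle part. By \eqref{eq:koz} and the Rayleigh limit, the left side then converges to
\[
\frac{2R(a)\check R(b)|\Delta|}{(1-\delta)\sigma}\,\E\Bigl[\frac1{\sqrt\delta}\,\varphi\Bigl(\sqrt{\frac{1-\delta}{2\delta}}\,(\rho-\rho')\Bigr)\Bigr],
\]
where $\rho$ and $\rho'$ are independent Rayleigh variables. As $\delta\to0$, the expectation tends to $\sqrt2\int_0^\infty x^2e^{-x^2}dx=\sqrt{2\pi}/4$. This gives the required value.

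It remains to bound the contribution of the paths that violate a barrier in the middle part. Such a path takes a value at most $o(\sqrt m)$ there. Fix $\gamma>0$. For large $m$, one of two things must happen.
\begin{itemize}
\item $Y_{m_1}\le\gamma\sqrt m$. By the same computation, and since the Rayleigh density is bounded, these paths contribute $O(\gamma^2)$ in the limit, uniformly in small $\delta$.
\item One of the two halves of the middle part moves by at least $\gamma\sqrt m/4$ from its starting point. Apply Kolmogorov's inequality to that half and \eqref{eq:conc} to the other. These paths contribute $O(\sqrt\delta/\gamma^2)$.
\end{itemize}
Letting $\delta\to0$ and then $\gamma\to0$ completes the proof. \qed

\end{document}
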